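\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Tr{\mathop{\rm Tr}\nolimits}
\def\E{\mathop{\bf E}\nolimits}
\def\proj#1{|#1\rangle\langle #1|}

\begin{document}

\title{On the output spectrum of products of depolarizing channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiplicativity of the maximal output $p$-norm for depolarizing channels is
extended from the powers $x^p$ to two large classes of convex functions of the
output, in the presence of an arbitrary additional channel. In particular,
product inputs maximize the trace of $(x-t)_+^r$ for all $t\ge0$ and $r\ge2$.
The exponent $2$ is the best possible for every nontrivial depolarizing channel.
Thus majorization ($r=1$) is false in this generality. It fails already for two
qubit depolarizing channels with different parameters.
\end{abstract}

1. Let ${\cal H}_1,\dots,{\cal H}_n$ be unitary spaces of finite dimensions
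$d_i\ge2$. A {\it state} is a positive operator of unit trace, and a
{\it channel} is a completely positive trace preserving map between finite
dimensional operator algebras. We consider the {\it depolarizing channels}
\[
\Phi_i(S)=(1-p_i)S+\frac{p_i}{d_i}(\Tr S)I_i,\qquad 0\le p_i\le\frac{d_i^2}{d_i^2-1},
\]
in the whole range of complete positivity. Put $\Phi=\otimes_{i=1}^n\Phi_i$, and
let $T$ be the output of $\Phi$ for a pure product state. Given a convex
function $f$ and one more channel $\Psi$, we ask whether
\begin{equation}\label{main}
\max_S\Tr f\big((\Phi\otimes\Psi)(S)\big)=\max_{S'}\Tr f\big(T\otimes\Psi(S')\big),
\end{equation}
the maxima being over input states. For trivial $\Psi$ this says that
\begin{equation}\label{weak}
\Tr f(\Phi(S))\le\Tr f(T)\quad\mbox{for all states }S.
\end{equation}

For $f(x)=x^p$, relation (\ref{main}) is the multiplicativity property
conjectured in \cite{ahw}, which is false for general channels \cite{hw}.
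Amosov and Holevo \cite{ah} proved (\ref{weak}) for natural $p$, and King
\cite{king} proved (\ref{main}) for all real $p\ge1$. An extension in another
direction, to the $q\to p$ norms with $q\le2\le p$, is due to Fang \cite{fang}.
Song, Wang, Tomamichel and Fang \cite{swtf} recently obtained (\ref{weak}) for
identical factors and $f(x)=-\log(1+x/t)$, $t>0$. They conjectured that for
identical factors (\ref{weak}) holds with every convex $f$, i.e. that $T$
majorizes every output. This is known for $n=2$, $p_i\le1$ \cite{fh}.

The norms and majorization belong to the single scale of functions
\[
f_{t,r}(x)=(x-t)_+^r,\qquad t\ge0,\quad r\ge1.
\]
The norms correspond to $t=0$, and majorization is (\ref{weak}) for $r=1$ and
all $t$. We show (Theorem of n.6) that, unless all $p_i$ are $0$ or $1$,
{\it relation (\ref{main}) holds for $f_{t,r}$ with all $t$ and all $\Psi$ if
and only if $r\ge2$}.

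More generally, (\ref{main}) is proved for two classes of convex functions on
$[0,\infty)$. The class ${\cal F}_1$ consists of the $C^1$ functions whose
derivative is nondecreasing and convex. It contains $f_{t,r}$ for $r\ge2$. The
class ${\cal F}_2$ consists of the functions
\begin{equation}\label{J}
f(x)=(Jg)(x)=\int_0^1g(sx)\frac{1-s}{s}\,ds,
\end{equation}
where $g$ is continuous and convex, $g(0)=0$, and $g(s)/s$ is integrable near
$0$. Since $g=(x^2f')'$, it contains $x^p$ $(p\ge1)$, $-x^p$ $(0<p<1)$,
$x\log x$ and $-\log(1+x/t)$. So the trace inequalities of
\cite{ah,king,swtf} quoted above are all special cases. The function $f_{t,2}$
with $t>0$ is not in ${\cal F}_2$. The conjecture of \cite{swtf} for identical
factors is not settled here.

\medskip
2. In nn.2--5 we treat one factor, acting in ${\cal H}$ with $\dim{\cal H}=d$,
and write
\[
\lambda=1-p_1\in\Big[-\frac1{d^2-1},1\Big],\qquad\beta=\frac{1-\lambda}d,\qquad
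\alpha=\lambda+\beta>0 .
\]
A pure input gives the output $\tau={\rm diag}(\alpha,\beta,\dots,\beta)$.
Let $Y$ be a state in ${\cal H}\otimes{\cal K}$, with partial traces $\rho$ in
${\cal H}$ and $\bar Y$ in ${\cal K}$. Depolarizing the first factor gives
\[
O=\lambda Y+\beta I\otimes\bar Y .
\]
For a unit vector $\omega\in{\cal H}$ with $\langle\omega|\rho|\omega\rangle>0$,
let $Y_\omega=\langle\omega|Y|\omega\rangle/\langle\omega|\rho|\omega\rangle$ be
the conditional state in ${\cal K}$. Our aim is the inequality
\begin{equation}\label{aim}
\Tr f(O)\le\E\Tr f(\tau\otimes Y_\omega)
\end{equation}
for a suitable random vector $\omega$.

Let $e_0,\dots,e_{d-1}$ be an orthonormal eigenbasis of $\rho$, with eigenvalues
$\pi_j$, and let $D$ be the pinching of the first factor in this basis. Take
independent uniform phases $\theta_j$, put $\zeta=e^{2\pi i/d}$, and form the
orthonormal basis
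\[
u_m=d^{-1/2}\sum_je^{i\theta_j}\zeta^{mj}e_j,\qquad m=0,\dots,d-1.
\]
Let $D_\theta$ be the corresponding pinching. Every $u_m$ is distributed as
$u=u_0$, and $\langle u_m|\rho|u_m\rangle=1/d$. From
$Y_u=\sum_{j,k}e^{i(\theta_k-\theta_j)}\langle e_j|Y|e_k\rangle$ we get
\begin{equation}\label{phase}
\E Y_u=\bar Y,\qquad\E\big[(d\proj u-I)\otimes Y_u\big]=Y-D(Y).
\end{equation}
The following reduction to phase damping is due to King \cite{king}.

{\bf Lemma.} {\it Let $\Lambda_\theta=\lambda Y+(1-\lambda)D_\theta(Y)$. If $f$
is convex and
\begin{equation}\label{pd}
\Tr f(\Lambda_\theta)\le\frac1d\sum_m\Tr f(\tau\otimes Y_{u_m})
\end{equation}
for all $\theta$, then (\ref{aim}) holds with $\omega=u$.}

{\it Proof.} By (\ref{phase}), the operator $\Omega=\E\Lambda_\theta$ equals
$O+\beta(Y-D(Y))$. Hence
$O=\frac\lambda\alpha\Omega+(1-\frac\lambda\alpha)D(\Omega)$. Moreover
$D(\Omega)=\frac1d\sum_{k=0}^{d-1}U^k\Omega U^{-k}$, where
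$U={\rm diag}(\zeta^j)\otimes I$. Since $-\frac1{d-1}\le\frac\lambda\alpha\le1$,
the operator $O$ is a convex combination of the $U^k\Omega U^{-k}$. Convexity
of $\Tr f$ now gives $\Tr f(O)\le\Tr f(\Omega)\le\E\Tr f(\Lambda_\theta)$. $\Box$

\medskip
3. For $f=f_{t,2}$ we use the following consequence of the monotonicity of
eigenvalues:
\begin{equation}\label{maj}
M-t\le Z\quad\Longrightarrow\quad\Tr(M-t)_+^2\le\Vert Z\Vert_2^2 .
\end{equation}
The majorant $Z$ need not be positive. We construct it in two different ways,
on the two sides of the point $\lambda=1/(d+1)$.

{\bf Lemma.} {\it If $\lambda\ge1/(d+1)$, then (\ref{pd}) holds for $f=f_{t,2}$
and all $t\ge0$.}

{\it Proof.} The hypothesis means that $\gamma=\beta/\alpha\le1/2$. Put
$V_m=\sqrt d\,\langle u_m|Y^{1/2}$ and $W_m=V_m^*V_m$. Then $W_m$ has the same
nonzero eigenvalues as $Y_{u_m}=V_mV_m^*$. Introduce the vectors
\[
b_m=\sum_{j\ge1}\zeta^{mj}e_j,\qquad a_m=e_0+\sqrt\gamma\,b_m .
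\]
The number $\alpha\langle a_m|a_{m'}\rangle$ is $1$ for $m=m'$ and $\lambda$
otherwise. Therefore $\Lambda_\theta=CC^*$, where
$C=\sqrt{\alpha/d}\,\sum_m|u_m\rangle\langle a_m|\otimes V_m$. As in
\cite{king}, we pass to the product in the opposite order,
\[
M=C^*C=\frac1d\sum_m\proj{a_m}\otimes\alpha W_m .
\]
Since $f(0)=0$, we have $\Tr f(\Lambda_\theta)=\Tr f(M)$.

Let $X_m=(\alpha W_m-t)_+$ and $X_m'=(\beta W_m-t)_+$. On each eigenvector of
$W_m$ one checks that
\[
\alpha W_m-t\le X_m,\qquad-(1-\gamma)t\le X_m'-\gamma X_m .
\]
Together with the identity
$I=\frac1d\sum_m\big(\proj{a_m}+(1-\gamma)\proj{b_m}\big)$, this gives
\[
M-t\le Z=\frac1d\sum_m\Big(\proj{a_m}\otimes X_m+\proj{b_m}\otimes(X_m'-\gamma X_m)\Big).
\]
Let $\hat X_l=\frac1d\sum_m\zeta^{ml}X_m$, and define $\hat X'_l$ likewise, with
$l$ taken modulo $d$. In the basis $\{e_j\}$ the blocks of $Z$ are
\[
Z_{00}=\hat X_0,\qquad Z_{j0}=Z_{0j}^*=\sqrt\gamma\,\hat X_j,\qquad
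Z_{jk}=\hat X'_{j-k}\qquad(j,k\ge1).
\]
Each $l\ne0$ occurs $d-2$ times as such a difference $j-k$. Hence
\[
\Vert Z\Vert_2^2=\Vert\hat X_0\Vert_2^2+2\gamma\sum_{l\ne0}\Vert\hat X_l\Vert_2^2
+(d-1)\Vert\hat X'_0\Vert_2^2+(d-2)\sum_{l\ne0}\Vert\hat X'_l\Vert_2^2 .
\]
Since $2\gamma\le1$, Parseval's identity yields
\[
\Vert Z\Vert_2^2\le\frac1d\sum_m\Big(\Vert X_m\Vert_2^2+(d-1)\Vert X'_m\Vert_2^2\Big)
=\frac1d\sum_m\Tr f(\tau\otimes Y_{u_m}),
\]
and (\ref{maj}) completes the proof. $\Box$

\medskip
4. For stronger noise we majorize $O$ directly, and use the eigenvectors of
$\rho$ along with the vector $u$.

{\bf Lemma.} {\it If $\lambda\le1/(d+1)$, then there is a random vector $\omega$
such that (\ref{aim}) holds for $f=f_{t,2}$ and all $t\ge0$.}

{\it Proof.} Let $\kappa=\max(\alpha,\beta)$ and $c=\lambda/\kappa$. If
$\lambda\ge0$, then $0\le c\le1/2$, and we put $s=1/2$. If $\lambda<0$, then
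$-1/d\le c<0$, and we put $s=1-1/d$. Define $\omega$ together with a random
Hermitian operator $G$ in ${\cal H}$ by
\[
(\omega,G)=\begin{cases}
\big(e_l,\ (\proj{e_l}-\rho)/(1-s)\big)&\mbox{with probability }(1-s)\pi_l,\\
\big(u,\ (d\proj u-I)/s\big)&\mbox{with probability }s.
\end{cases}
\]
For $\lambda\ge0$ we have $G\ge-2I$, and for $\lambda<0$ we have $G\le dI$. So in
both cases
\begin{equation}\label{cG}
I+cG\ge0,\qquad c^2\le\min(s,1-s).
\end{equation}
By (\ref{phase}), $\E G=0$, $\E Y_\omega=\bar Y$ and
$\E[G\otimes Y_\omega]=Y-\rho\otimes\bar Y$. Consequently
\[
O-t=\E\big[\rho\otimes(\alpha Y_\omega-t)+(I-\rho)\otimes(\beta Y_\omega-t)
+cG\otimes(\kappa Y_\omega-t)\big].
\]
For $a\in\{\alpha,\beta\}$ let $X_a=(aY_\omega-t)_+$ and $N_a=(t-aY_\omega)_+$,
and put
\[
Z=\E\big[\rho\otimes X_\alpha+(I-\rho)\otimes X_\beta+cG\otimes X_\kappa\big].
\]
Both $N_\alpha$ and $N_\beta$ dominate $N_\kappa$, so by (\ref{cG})
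\begin{align*}
Z-(O-t)&=\E\big[\rho\otimes N_\alpha+(I-\rho)\otimes N_\beta+cG\otimes N_\kappa\big]\\
&\ge\E\big[(I+cG)\otimes N_\kappa\big]\ge0 .
\end{align*}

To estimate $\Vert Z\Vert_2$, let $(c_1,c_2)=(c,0)$ if $\lambda\ge0$ and
$(c_1,c_2)=(0,c)$ if $\lambda<0$. Consider the linear map
\[
L(x,y)=\E\Big[(\rho+c_1G)\,x+\frac{I-\rho+c_2G}{\sqrt{d-1}}\,y\Big].
\]
It takes pairs of real random variables, with the norm $(\E x^2+\E y^2)^{1/2}$,
to Hermitian operators in ${\cal H}$, with the norm $\Vert\cdot\Vert_2$. We claim
that $L$ is a contraction. Let $A$ be Hermitian, with matrix $(A_{jk})$ in the
basis $\{e_j\}$. Since $\E G=0$,
\[
\Vert L^*A\Vert^2\le(\Tr A\rho)^2+\frac{(\Tr A(I-\rho))^2}{d-1}+c^2\E(\Tr AG)^2 .
\]
The functions $e^{i(\theta_j-\theta_k)}$, $j\ne k$, are orthonormal, whence
\[
\E(\Tr AG)^2=\frac1{1-s}\Big(\sum_l\pi_lA_{ll}^2-(\Tr A\rho)^2\Big)
+\frac1s\sum_{j\ne k}|A_{jk}|^2 .
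\]
By the Cauchy--Schwarz inequality,
$(\Tr A(I-\rho))^2\le(d-1)\sum_l(1-\pi_l)A_{ll}^2$. Using the second part of
(\ref{cG}) we obtain $\Vert L^*A\Vert^2\le\Tr A^2$, as claimed.

Now apply $L$ to each coordinate of the pair $(X_\alpha,\sqrt{d-1}\,X_\beta)$ in
an orthonormal basis of the Hermitian operators in ${\cal K}$. This gives
\[
\Vert Z\Vert_2^2\le\E\big(\Vert X_\alpha\Vert_2^2+(d-1)\Vert X_\beta\Vert_2^2\big)
=\E\Tr f(\tau\otimes Y_\omega),
\]
and (\ref{aim}) follows from (\ref{maj}). $\Box$

\medskip
5. For the class ${\cal F}_2$ we need the tracial joint spectral measure of
Hein\"avaara. His theorem \cite{hein} states that for any Hermitian matrices
$A,B$ of the same size there is a positive measure $\mu$ on ${\bf R}^2$ such that
\begin{equation}\label{jsm}
\Tr(Jg)(xA+yB)=\int g(xa+yb)\,d\mu(a,b)
\end{equation}
for all real $x,y$ and all measurable $g$ on ${\bf R}$ with $g(s)/s$ locally
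integrable. Here $J$ is given by (\ref{J}). All functions $g$ below vanish at
$0$, so we discard the origin.

{\bf Lemma.} {\it Inequality (\ref{pd}) holds for all $f\in{\cal F}_2$ and all
$\lambda$.}

{\it Proof.} Take $A=Y$ and $B=D_\theta(Y)$, so that $0\le A\le dB$ by the
pinching inequality. Apply (\ref{jsm}) with $g(z)=(-z)_+$ to $A$ and to $dB-A$,
and with $g(z)=(z-\Vert B\Vert)_+$ to $B$. It follows that
\[
0\le a\le db,\qquad0<b\le\Vert B\Vert\qquad\mu\mbox{-almost everywhere}.
\]
Next take $g(z)=z^k$, $k\ge1$, for which $Jg=g/(k(k+1))$. Put $y=1$ and compare
the coefficients of $x^0$ and $x^1$ in (\ref{jsm}). Since
$\Tr AB^{k-1}=\Tr B^k$, we find
\[
\int ab^{k-1}d\mu=\int b^kd\mu<\infty .
\]
Thus the $b$-marginals of the measures $a\,d\mu$ and $b\,d\mu$ have compact
support and the same moments, and so they coincide. Therefore
\begin{equation}\label{mart}
\int\frac ab\,h(b)\,d\mu=\int h(b)\,d\mu
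\end{equation}
whenever $h(b)$ is $\mu$-integrable.

Let $f=Jg\in{\cal F}_2$, and extend $g$ by zero to the negative half-line. The
integrals below converge absolutely, by (\ref{jsm}) applied to $|g|$. We have
\[
\lambda a+(1-\lambda)b=\frac a{db}\,(d\alpha b)+\Big(1-\frac a{db}\Big)(d\beta b).
\]
By convexity of $g$ and by (\ref{mart}),
\begin{align*}
\Tr f(\Lambda_\theta)&\le\int\Big[\frac a{db}\,g(d\alpha b)+\Big(1-\frac a{db}\Big)g(d\beta b)\Big]d\mu\\
&=\frac1d\Tr f(d\alpha B)+\frac{d-1}d\Tr f(d\beta B).
\end{align*}
This is the right side of (\ref{pd}), because $dB=\oplus_mY_{u_m}$. $\Box$

\medskip
6. We return to the product $\Phi=\otimes_{i=1}^n\Phi_i$.

{\bf Theorem.} {\it (a) Relation (\ref{main}) holds for every channel $\Psi$ and
every $f\in{\cal F}_1\cup{\cal F}_2$. In particular, it holds for
$f(x)=(x-t)_+^r$ with $t\ge0$, $r\ge2$.

(b) If some $p_i$ differs from $0$ and $1$, then there are a qubit channel
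$\Psi$ and a number $t>0$ such that (\ref{main}) fails for $f(x)=(x-t)_+^r$ with
every $1\le r<2$.}

{\it Proof.} (a) For $f\in{\cal F}_2$, inequality (\ref{aim}) follows from the
Lemmas of nn.2 and 5. For $f=f_{t,2}$ it follows from the Lemmas of nn.2--4,
with $\omega$ independent of $t$. Any $f\in{\cal F}_1$ has the form
\[
f(x)=f(0)+f'(0)x+\int_{[0,\infty)}(x-t)_+^2\,d\nu(t),\qquad\nu\ge0,
\]
and (\ref{aim}) is an equality for affine functions. So (\ref{aim}) holds in
${\cal F}_1$ as well.

Let $\Phi'=\otimes_{i\ge2}\Phi_i$ and $Y=({\rm id}\otimes\Phi'\otimes\Psi)(S)$.
Then $O=(\Phi\otimes\Psi)(S)$ and $Y_\omega=(\Phi'\otimes\Psi)(S_\omega)$, where
$S_\omega$ is the conditional state of $S$. Further,
$\Tr f(\tau\otimes Y_\omega)=\Tr f_1(Y_\omega)$, where
$f_1(x)=f(\alpha x)+(d-1)f(\beta x)$ lies in the same class as $f$. By induction
on $n$, the left side of (\ref{main}) does not exceed the right side. Product
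inputs give the opposite inequality.

(b) We may assume $p_1\ne0,1$, so that $\alpha$ and $\beta$ are positive and
distinct. Let $\Psi$ act on the $2\times2$ matrices by
\begin{gather*}
\Psi(\proj0)=Y_0=\frac{\beta\proj0+\alpha\proj1}{\alpha+\beta},\qquad
\Psi(\proj1)=\frac I2,\\
\Psi(|1\rangle\langle0|)=\delta|1\rangle\langle0|,\qquad
\Psi(|0\rangle\langle1|)=\delta|0\rangle\langle1| .
\end{gather*}
Put $z=|\lambda|/(\alpha+\beta)$, and choose $\delta>0$ with $2\delta\le z$ and
$2\delta^2\le\beta/(\alpha+\beta)$. The second condition makes the Choi matrix
positive, so $\Psi$ is a channel. If $\langle1|S'|1\rangle=s$, then the squared
length of the Bloch vector of $\Psi(S')$ is at most
$(1-s)^2z^2+4\delta^2s(1-s)\le z^2$. Thus $Y_0$ majorizes every output of $\Psi$.
For each convex $f$, the right side of (\ref{main}) is therefore
$\Tr f(T\otimes Y_0)$.

Take orthonormal $e_0,e_1\in{\cal H}_1$, let $\tau=\Phi_1(\proj{e_0})$, and put
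$\psi=\sqrt{1-\varepsilon^2}\,e_0\otimes|0\rangle+\varepsilon\,e_1\otimes|1\rangle$.
Up to terms of order $\varepsilon^2$, the output $(\Phi_1\otimes\Psi)(\proj\psi)$
equals
\[
\tau\otimes Y_0+\varepsilon\lambda\delta\,\big(|e_1,1\rangle\langle e_0,0|
+|e_0,0\rangle\langle e_1,1|\big).
\]
The vectors $|e_0,0\rangle$ and $|e_1,1\rangle$ belong to the same eigenvalue
$x_0=\alpha\beta/(\alpha+\beta)$ of $\tau\otimes Y_0$. Hence two eigenvalues move
to $x_0\pm\eta$, where $\eta=\varepsilon|\lambda|\delta$, and the others are
unchanged to first order.

Feed pure product states to the remaining factors. Let $t_1\ge t_2\ge\dots$ be
the eigenvalues of their joint output ($t_1=1$ if $n=1$). Take $t=t_1x_0$,
$f=f_{t,r}$ and $F(x)=\sum_kf(t_kx)$. Since $F$ is Lipschitz on bounded sets, the
left side of (\ref{main}) exceeds the right side by at least
\[
F(x_0+\eta)+F(x_0-\eta)-2F(x_0)-K\varepsilon^2\ge(t_1\eta)^r-K\varepsilon^2,
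\]
with $K$ independent of $\varepsilon$. Here the terms with $k\ge2$ were dropped
by convexity. For $r<2$ the last expression is positive when $\varepsilon$ is
small. $\Box$

If $d_1=2$ and $p_1=2/3$, the same argument works with the qubit depolarizing
channel of parameter $4/3$ in place of $\Psi$. That channel sends $\proj0$ to
$Y_0={\rm diag}(1/3,2/3)$, multiplies $|1\rangle\langle0|$ by $-1/3$, and has all
its outputs majorized by $Y_0$. So the conjecture of \cite{swtf}, which is stated
for the whole range of complete positivity, does not extend to unequal
parameters. For equal parameters, part (b) shows that a proof of (\ref{weak})
with $r<2$ cannot treat the other factors as an arbitrary channel.

\end{document}
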